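\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\ts}{t_{\rm set}}
\newcommand{\tr}{t_{\rm rel}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\textbf{Sharp Thresholds for the Metastability of Logit Dynamics\\ in Graphical Coordination Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
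\maketitle

\begin{abstract}
Auletta, Ferraioli, Pasquale and Persiano [SODA 2012] studied the logit dynamics for a coordination game on a ring of $n$ players with rationality level $\beta=\omega(\log n)$. They proved that, from every profile, the dynamics reach in polynomial time a distribution that is metastable for super-polynomial time.

We determine how far this theorem extends. For each coordination game we find the exact critical degree: below it the theorem holds on all graphs, and at it the theorem already fails on trees. Below the critical degree we obtain the optimal order of the pseudo-mixing time, which is $n^2$, $n^3$ or $n^3\log n$. We also settle the question on the tori of every dimension. For example, without a risk-dominant strategy the theorem holds up to degree $3$ and up to dimension $2$, and no further. Where it fails, reaching a distribution that is metastable for $T$ steps can take $T\sqrt n$ steps, up to logarithmic factors. We match this with an upper bound derived from an estimate for all potential games.
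\end{abstract}

\section{Introduction}
Consider a network of agents, each of whom chooses between two technologies and prefers to agree with her neighbors. The \emph{logit dynamics} of Blume~\cite{Blume} are a standard model for the evolution of such a system. Agents revise their choices one at a time, and a parameter $\beta$ measures how strongly they favor the better option. The resulting Markov chain has a unique stationary distribution, but for large $\beta$ it may need exponentially many steps to approach it.

Auletta, Ferraioli, Pasquale and Persiano~\cite{AFPP} proposed to describe the intervening period by \emph{metastable distributions}, which the chain leaves almost unchanged for a long time. The time needed to approach one is called its \emph{pseudo-mixing time}. Their main result on graphical games, which we call the \emph{ring theorem}, applies to the ring when $\beta=\omega(\log n)$. It says that every starting profile leads in polynomial time to a distribution that is metastable for super-polynomial time. They asked whether this behavior is shared by all potential games. Ferraioli and Ventre~\cite{FV} gave a counterexample whose payoffs are tuned as a function of $n$, and a positive answer under a regularity hypothesis on the sequence of games. We address the question in its original setting: once the two-player game is fixed, on which networks does the ring theorem hold?

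\paragraph{Our contribution.}
A coordination game has a \emph{threshold} $\theta\in(0,1/2]$, the fraction of neighbors playing $+1$ that makes a player indifferent. The answer depends on the arithmetic of $\theta$. Define
\begin{equation}\label{eq:Dc}
D_c(\theta)=
\begin{cases}
4, & \text{if } \theta=1/2;\\
b+1, & \text{if } \theta=1/b \text{ with } b\geq 3;\\
b, & \text{if } \theta=a/b \text{ in lowest terms with } a\geq 2;\\
\infty, & \text{if $\theta$ is irrational.}
\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:degree}, is that \emph{the ring theorem holds on all graphs of maximum degree $D$ if and only if $D<D_c(\theta)$}. In that range the worst-case pseudo-mixing time is $\Theta(n^2)$ for $\theta<1/2$. For $\theta=1/2$ it is $\Theta(n^3)$ if $D=2$ and $\Theta(n^3\log n)$ if $D=3$. The accuracy $\epsilon$ enters through a factor $\log(1/\epsilon)$, and $\beta\geq C\log(n/\epsilon)$ suffices. For comparison, the bounds of~\cite{AFPP} on the ring are $\OO(n^2/\epsilon)$ for $\theta<1/2$ and $n^5$ for $\theta=1/2$.

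Theorem~\ref{thm:tori} treats lattices: \emph{the ring theorem holds on the $d$-dimensional tori if and only if $2d\theta\notin\{3,4,5,\dots\}$}. In particular it holds on the two-dimensional torus for every game, and it fails on the three-dimensional torus for $\theta=1/2$.

The failures are strong. For every polynomial $T\geq n^2$, our examples need $T\sqrt n/\mathrm{polylog}(n)$ steps to reach any distribution that is metastable for $T$ steps. The wait is thus much longer than the period of stability. This is the worst possible behavior up to logarithmic factors, since $\OO(T\sqrt{n\log T})$ steps suffice on every graph of bounded degree and for every $\beta$ (Corollary~\ref{cor:universal}).

Two further results explain the hypotheses. For $\beta=\OO(\log n)$, a class of graphs closed under edge deletion satisfies the conclusion of the ring theorem only if it mixes rapidly (Theorem~\ref{thm:smallbeta}). Without a bound on the degree, the ring theorem fails on trees for every game (Theorem~\ref{thm:alltrees}).

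\subsection{Related Work}
\paragraph{Logit dynamics and metastability.}
Mixing times of the logit dynamics are bounded in~\cite{AFPPP}. The work closest to ours, after~\cite{AFPP}, is that of Ferraioli and Ventre~\cite{FV}. They prove metastability for \emph{asymptotically well-behaved} potential games, with polynomial pseudo-mixing time when $\beta$ is not too large. The observation that time scales between polynomial and super-polynomial obstruct metastability is theirs. We show exactly when bounded-degree networks produce such time scales with fixed payoffs. Our positive results need no regularity hypothesis and no upper bound on $\beta$.

Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMRRW} show that every reversible chain has small entropy production at a typical time. Theorem~\ref{thm:universal} is in the same spirit, but it controls total variation at every large time. Convergence of low-temperature Ising dynamics from particular random initializations is studied in~\cite{GS,LS}, whereas here the starting profile is arbitrary.

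\paragraph{Zero-temperature dynamics.}
For $\theta=1/2$ and $\beta\to\infty$ the logit dynamics become the zero-temperature Glauber dynamics of the Ising model. In a two- or three-dimensional box with a constant boundary condition, these reach consensus in polynomial time~\cite{FSS,CMST}. On the three-dimensional torus, simulations reveal \emph{blinkers}, regions that fluctuate forever at constant energy~\cite{SKR}. Olejarz, Krapivsky and Redner~\cite{OKR} argue, heuristically and numerically, that blinkers create entropic barriers and hence exponentially slow relaxation. Our counterexamples are rigorous constructions based on that mechanism. We also use Wilson's eigenfunction method~\cite{Wilson}, canonical paths~\cite{JS}, and the degree-weighted martingale of the voter model (see~\cite{HP}).

\subsection{Notations}
Graphs are simple, with $n\geq2$ vertices and $m$ edges, and $d_v$ is the degree of $v$. We write $\tv{\cdot}$ for the total variation distance. The torus $\Z_L^d$ has $n=L^d$ vertices, with $L\geq4$. Constants may depend on the two-player game, on the degree bound $D$, on the dimension $d$, and on $\epsilon$ when it is said to be fixed. For standard facts on Markov chains we refer to~\cite{LPW}.

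\section{Logit dynamics}\label{sec:logit}
In a finite game with potential $\Phi$, a step of the logit dynamics selects a uniformly random player. Her strategy is resampled from the Gibbs measure $\pi(\x)\propto e^{\beta\Phi(\x)}$, conditioned on the other strategies. The transition matrix $P$ is an average of orthogonal projections of $L^2(\pi)$. Hence it is reversible and its eigenvalues lie in $[0,1]$.

\paragraph{Graphical coordination games.}
Fix $\Delta\geq\delta>0$. The players are the vertices of a graph $G$ and their strategies are $\pm1$. An edge contributes $\Delta$ to $\Phi$ if both endpoints play $+1$, $\delta$ if both play $-1$, and $0$ otherwise. The threshold is $\theta=\delta/(\Delta+\delta)$, so $+1$ is risk dominant exactly when $\theta<1/2$. If the selected player $v$ has $\kappa_v$ neighbors playing $+1$, she adopts $+1$ with probability
$$
\frac{1}{1+e^{-\beta(\Delta+\delta)(\kappa_v-\theta d_v)}}.
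$$
She is \emph{tied} if $\kappa_v=\theta d_v$. Otherwise she is \emph{content} if she plays her best response, and \emph{unhappy} if she does not.

\paragraph{The best-response limit.}
Let $Q$ be the limit of $P$ as $\beta\to\infty$. In one step of $Q$, each unhappy player flips with probability $1/n$ (an \emph{improving} flip), and each tied player flips with probability $1/(2n)$ (a \emph{neutral} flip). For graphs of maximum degree at most $D$ set
$$
\gamma=(\Delta+\delta)\min\{|i-\theta j| \colon 0\leq i\leq j\leq D,\ i\neq\theta j\}>0,
$$
where $i,j$ are integers. An improving flip raises $\Phi$ by at least $\gamma$, so a trajectory of $Q$ contains $\OO(n)$ of them. Corresponding rows of $P$ and $Q$ are at distance at most $e^{-\gamma\beta}$. Therefore, for every distribution $\nu$,
\begin{equation}\label{eq:PQ}
\tv{\nu P^t-\nu Q^t}\leq te^{-\gamma\beta}.
\end{equation}
A recurrent profile of $Q$ has no unhappy player, so the recurrent classes are aperiodic. We may thus define
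$$
\mu_\x=\lim_{t\to\infty}Q^t(\x,\cdot),\qquad
\ts(G)=\min\Bigl\{t\geq1\colon \max_\x\tv{Q^t(\x,\cdot)-\mu_\x}\leq 1/4\Bigr\}.
$$
We call $\ts(G)$ the \emph{settling time}.

\section{Metastability}\label{sec:meta}
In this section we recall the definitions and prove general upper and lower bounds on the pseudo-mixing time.

\subsection{Metastable distributions and pseudo-mixing time}
\begin{definition}[\cite{AFPP}]
A distribution $\mu$ is \emph{$(\epsilon,T)$-metastable} if $\tv{\mu P^s-\mu}\leq\epsilon$ for all $0\leq s\leq T$. Its \emph{pseudo-mixing time} from $\x$ is $t_\mu^{\x}(\epsilon)=\inf\{t\colon\tv{P^t(\x,\cdot)-\mu}\leq\epsilon\}$.
\end{definition}
The next definition is the conclusion of the ring theorem. We borrow the name from~\cite{FV}.
\begin{definition}
Fix the game and a function $\beta=\beta(n)$. A class of graphs is \emph{asymptotically metastable} if for every $\epsilon>0$ there are a polynomial $p$ and a function $q(n)=n^{\omega(1)}$ with the following property. For large $n$, every $n$-vertex graph in the class and every profile $\x$ admit an $(\epsilon,q(n))$-metastable $\mu$ with $t_\mu^\x(\epsilon)\leq p(n)$.
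\end{definition}

A bound on the settling time gives metastability for all large $\beta$.
\begin{lemma}\label{lem:transfer}
The distribution $\mu_\x$ is $(\epsilon,\epsilon e^{\gamma\beta})$-metastable. If $t=\ts(G)\lceil\log_2(2/\epsilon)\rceil$ and $e^{\gamma\beta}\geq 2t/\epsilon$, then $t_{\mu_\x}^\x(\epsilon)\leq t$.
\end{lemma}
\begin{proof}
The first claim follows from $\mu_\x Q=\mu_\x$ and~\eqref{eq:PQ}. Let $\Pi$ be the matrix with rows $\mu_\x$. Since $Q\Pi=\Pi Q=\Pi^2=\Pi$, we have $Q^{j\ts}-\Pi=(Q^{\ts}-\Pi)^j$ for $j\geq1$. The absolute row sums of this matrix are at most $2^{-j}$. Hence $\tv{Q^t(\x,\cdot)-\mu_\x}\leq\epsilon/2$, and~\eqref{eq:PQ} gives the second claim.
\end{proof}

All our lower bounds use the following observation.
\begin{lemma}\label{lem:three}
If $\mu$ is $(\epsilon,T)$-metastable and $\tv{P^t(\x,\cdot)-\mu}\leq\epsilon$, then for every $s\leq T$
$$\tv{P^t(\x,\cdot)-P^{t+s}(\x,\cdot)}\leq3\epsilon.$$
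\end{lemma}
\begin{proof}
Consecutive terms of the sequence $P^t(\x,\cdot),\ \mu,\ \mu P^s,\ P^{t+s}(\x,\cdot)$ are at distance at most $\epsilon$.
\end{proof}

\subsection{An upper bound for all potential games}
We need the finite case of a theorem of Liskevich and Perelmuter.
\begin{fact}[\cite{LP}]\label{fact:LP}
Let $P$ be a stochastic matrix that is reversible with respect to $\pi$, and let $1<p\leq2$. Then $e^{-z(I-P)}$ is a contraction of the complex space $L^p(\pi)$ whenever $|\arg z|\leq\arcsin(2\sqrt{p-1}/p)$.
\end{fact}

\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ with the following property. Consider the logit dynamics for any finite potential game and any $\beta\geq0$. Let $\x$ be a profile and let $H=\max\{1,\log(1/\pi(\x))\}$. Then for all $t\geq40H^2$ and $s\geq0$,
$$
\tv{P^t(\x,\cdot)-P^{t+s}(\x,\cdot)}\leq C\,\frac{s\sqrt H+H}{t}.
$$
In particular, for all $\epsilon$ and $T$, some $(\epsilon,T)$-metastable distribution has pseudo-mixing time $\OO\bigl(H^2+(H+T\sqrt H)/\epsilon\bigr)$ from $\x$.
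\end{theorem}
\begin{proof}
Let $\LL=I-P$ and $f=\mathbf 1_\x/\pi(\x)$, so that $P^tf$ is the density of $P^t(\x,\cdot)$ with respect to $\pi$. For $p=1+1/H$ we have $\|f\|_p\leq e$, and the disc $|z-t|<t/\sqrt H$ lies in the sector of Fact~\ref{fact:LP}. Thus $\|e^{-z\LL}f\|_1\leq e$ on this disc, and Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
a_j:=\|\LL^je^{-t\LL}f\|_1\leq e\, j!\,(\sqrt H/t)^j .
\end{equation}
Integrating the case $j=1$ over time yields $\|e^{-t\LL}f-e^{-(t+s)\LL}f\|_1\leq es\sqrt H/t$. It remains to show that $\|P^tf-e^{-t\LL}f\|_1=\OO(H/t)$ for all $t\geq40H^2$.

Write $((1-z)e^z)^t=1+\sum_{j\geq2}c_jz^j$. The norm in question is then at most $\sum_{j\geq2}|c_j|a_j$. Since $|1-z|^2\leq e^{-2\Re z+|z|^2}$, we have $|(1-z)e^z|\leq e^{|z|^2/2}$. Cauchy's estimate on the circle of radius $\sqrt{j/t}$ gives $|c_j|\leq(et/j)^{j/2}$. Let $J=t/(4eH)$. For $2\leq j\leq J$, by~\eqref{eq:cauchy},
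$$
|c_j|a_j\leq e\,(ejH/t)^{j/2}\leq e^2\,j\,2^{2-j}\,H/t,
$$
and these terms add up to $\OO(H/t)$.

For $j>J$ we use the spectral theorem and $\|f\|_2\leq e^{H/2}$ to get
$$
|c_j|a_j\leq e^{H/2}(et/j)^{j/2}\max_{0\leq\lambda\leq1}\lambda^je^{-t\lambda}\leq e^{H/2}\,2^{-j/2}.
$$
To check the last step, note that the maximum is $(j/(et))^j$ if $j\leq t$. If $j>t$ it is $e^{-t}$, and $ewe^{-2w}\leq1/2$ for $w=t/j$. Finally, $t\geq40H^2$ implies $e^{H/2}\leq2^{J/4}$. So these terms add up to $\OO(2^{-J/4})=\OO(H/t)$.

For the last statement take $\mu=P^t(\x,\cdot)$.
\end{proof}

For coordination games the dependence on $\beta$ can be removed.
\begin{cor}\label{cor:universal}
Fix the coordination game, $D$ and $\epsilon>0$, and let $n$ be large. For every graph of maximum degree at most $D$, every $\beta\geq0$, every $\x$ and every $T\geq n^2$, there is an $(\epsilon,T)$-metastable $\mu$ with $t_\mu^\x(\epsilon)=\OO(T\sqrt{n\log T})$.
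\end{cor}
\begin{proof}
Let $\beta_0=(3/\gamma)\log T$. For $\beta\leq\beta_0$ we have $H=\OO(n\log T)$, and $H^2=\OO(T\sqrt{n\log T})$ because $T\geq n^2$. So there is $t=\OO(T\sqrt{n\log T})$ such that $P^t(\x,\cdot)$ is $(\epsilon/2,T)$-metastable for all $\beta\leq\beta_0$. For $\beta>\beta_0$, by~\eqref{eq:PQ}, the laws of the chains with parameters $\beta$ and $\beta_0$ stay within $2(t+T)T^{-3}=o(1)$ of each other up to time $t+T$.
\end{proof}

\subsection{Lower bounds from eigenfunctions}
We give a name to the families on which Corollary~\ref{cor:universal} is tight up to logarithmic factors.
\begin{definition}
A family of graphs is \emph{restless} if there are constants $c,C>0$, and a profile $\x$ on each graph, with the following property. For every fixed $\epsilon<1/3$, all large $n$, all $\beta$ and all integers $T$ with $n^2\leq T\leq\exp(c\min\{\beta,n^c\})$, every $(\epsilon,T)$-metastable $\mu$ satisfies
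$$
t_\mu^\x(\epsilon)\geq T\sqrt n/(\log T)^C .
$$
\end{definition}
A restless family is not asymptotically metastable for any $\beta=\omega(\log n)$. To see this, take $T$ to be a power of $n$ that exceeds $p(n)$.

Let $\XX$ be a set of profiles that $Q$ never leaves. A \emph{clock of rate $\lambda$} on $\XX$ is a function $\varphi\colon\XX\to[-1,1]$ with $Q\varphi=(1-\lambda/n)\varphi$. Clocks are \emph{disjoint} if they depend on disjoint sets of players. Many disjoint clocks allow one to read the elapsed time from the current profile.

\begin{lemma}\label{lem:clocks}
Consider a family of graphs of bounded degree, and constants $\rho>1$ and $c_0,C_0>0$. Suppose that each graph with $n$ large has a set $\XX$ as above and a profile $\x\in\XX$ with the following property. For every integer $4\leq k\leq n^{c_0}$ there are at least $c_0n/k^4$ disjoint clocks that equal $1$ at $\x$ and have a common rate
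$$
\lambda_k\in[k^{-C_0}\rho^{-k},\,k^{C_0}\rho^{-k}].
$$
Then the family is restless.
\end{lemma}
\begin{proof}
Let $\Lambda=\log T$, and let $k$ be the largest integer with $\rho^k\leq T/(\sqrt n\,\Lambda^{C_0+3})$. Since $T\geq n^2$, we have $k=\Theta(\Lambda)$. So $4\leq k\leq n^{c_0}$ if $c$ is small and $n$ is large. Let $\varphi_1,\dots,\varphi_N$ be the corresponding clocks, and set $\eta=\lambda_k/n$. Then
$$
\eta T=\Omega(\Lambda^3/\sqrt n)\qquad\text{and}\qquad\eta T=\OO(\Lambda^{2C_0+3}/\sqrt n).
$$
Thus $N\eta^2T^2\to\infty$, and $\eta T\leq1$ if $c$ is small.

A step changes at most one of the values $\varphi_i$, so $Q(\varphi_i\varphi_j)=(1-2\eta)\varphi_i\varphi_j$ for $i\neq j$. Under $Q^t(\x,\cdot)$ their covariance is $(1-2\eta)^t-(1-\eta)^{2t}\leq0$. Hence $\sum_i\varphi_i$ has mean $N(1-\eta)^t$ and variance at most $N$. For $t\leq1/\eta$ we have $(1-\eta)^t\geq1/4$, and $1-(1-\eta)^T\geq\eta T/2$. So the means at times $t$ and $t+T$ differ by at least $N\eta T/8$. By Chebyshev's inequality,
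$$
\tv{Q^t(\x,\cdot)-Q^{t+T}(\x,\cdot)}\geq1-\frac{512}{N\eta^2T^2}=1-o(1).
$$
Here $t+T=\OO(T^{5/4})$, and $e^{-\gamma\beta}\leq T^{-2}$ if $c\leq\gamma/2$. By~\eqref{eq:PQ} the distance is $1-o(1)$ for $P$ as well. Lemma~\ref{lem:three} now gives $t_\mu^\x(\epsilon)>1/\eta\geq T\sqrt n/\Lambda^{2C_0+4}$.
\end{proof}

\section{Metastability of Graphical Coordination games}\label{sec:graphical}

\subsection{Graphs of bounded degree}\label{sec:degree}
Recall the critical degree $D_c(\theta)$ from~\eqref{eq:Dc}. For $2\leq D<D_c(\theta)$ set
$$
h(n)=\begin{cases}
n^2,&\text{if }\theta<1/2;\\
n^3,&\text{if }\theta=1/2\text{ and }D=2;\\
n^3\log n,&\text{if }\theta=1/2\text{ and }D=3.
\end{cases}
$$
\begin{theorem}\label{thm:degree}
Fix a coordination game and $D\geq2$. For any $\beta=\omega(\log n)$, the graphs of maximum degree at most $D$ are asymptotically metastable if and only if $D<D_c(\theta)$. More precisely:
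\begin{enumerate}
\item[(a)] Let $D<D_c(\theta)$. There is a constant $C$ such that, for every such graph, every $\x$, every $\epsilon\in(0,1/2)$ and every $\beta\geq C\log(n/\epsilon)$, the distribution $\mu_\x$ is $(\epsilon,\epsilon e^{\gamma\beta})$-metastable and
$$t_{\mu_\x}^\x(\epsilon)\leq C\,h(n)\log(1/\epsilon).$$
\item[(b)] The order $h(n)$ is optimal. For fixed $\epsilon<1/3$, $\beta=\omega(\log n)$ and large $n$, there are such a graph and a profile from which every $(\epsilon,n^4)$-metastable distribution has pseudo-mixing time $\Omega(h(n))$. When $h(n)$ is $n^2$ or $n^3$, the graph is the ring.
\item[(c)] If $D_c(\theta)$ is finite, there is a restless family of trees of maximum degree $D_c(\theta)$, with one tree for each large $n$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, which are proved in Appendix~\ref{app:degree}. The first covers the cases in which ties are absent or a single neighbor suffices to spread the strategy $+1$.
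\begin{lemma}\label{lem:easy}
Let $G$ have maximum degree at most $D$.
\begin{enumerate}
\item[(i)] If no $\theta d_v$ is a positive integer, then $\ts(G)=\OO(n^2)$.
\item[(ii)] If $\theta<1/2$ and $\theta D\leq1$, then $\ts(G)=\OO(n^2)$.
\item[(iii)] If $\theta=1/2$ and $D=2$, then $\ts(G)=\OO(n^3)$.
\end{enumerate}
\end{lemma}
In the remaining case, the edges whose endpoints disagree perform random walks and interact at the vertices of degree $3$. The distribution $\mu_\x$ may then be spread over exponentially many weak equilibria.
\begin{lemma}\label{lem:cubic}
If $\theta=1/2$ and $G$ has maximum degree at most $3$, then $\ts(G)=\OO(n^3\log n)$. Moreover, for each large $n$ there are such a graph and a profile from which $Q$ is almost surely absorbed in the all-$(+1)$ profile, after $\Omega(n^3\log n)$ expected steps.
\end{lemma}
At the critical degree, neutral flips can create an entropic barrier of any height.
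\begin{lemma}\label{lem:combs}
If $\theta$ is rational, there are trees of maximum degree $D_c(\theta)$, one for each large $n$, that satisfy the hypothesis of Lemma~\ref{lem:clocks} with $\rho=2$.
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:degree})]
(a) If $\theta$ is irrational, or $\theta=a/b$ in lowest terms with $D<b$, then Lemma~\ref{lem:easy}(i) applies. If $\theta=1/b$ and $D=b\geq3$, then Lemma~\ref{lem:easy}(ii) applies. Otherwise $\theta=1/2$ and $D\in\{2,3\}$, and we use Lemma~\ref{lem:easy}(iii) or Lemma~\ref{lem:cubic}. In every case $\ts(G)=\OO(h(n))$, and Lemma~\ref{lem:transfer} concludes.

(b) We first find a profile from which the time $\tau$ that $Q$ takes to reach a constant profile is almost surely finite and has mean $\Omega(h(n))$.
\begin{itemize}
\item For $\theta<1/2$, start on the ring with exactly two players at $+1$, adjacent to each other. Their arc can only grow, and it does so with probability at most $2/n$ per step. The mean is at least $n(n-2)/2$.
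\item For $\theta=1/2$ and $D=2$, start on the ring with an arc of $\lfloor n/2\rfloor$ players at $+1$. Its length moves up and down with probability $1/n$ each. The mean is $\frac n2\lfloor n/2\rfloor\lceil n/2\rceil$.
\item For $\theta=1/2$ and $D=3$, use Lemma~\ref{lem:cubic}.
\end{itemize}
Among the profiles reachable from this one, let $\x$ maximize $\mathbf E_\x[\tau]$, and call the maximum $h^\star$. From each of these profiles, absorption occurs within $\ts$ steps with probability at least $3/4$. Hence $h^\star=\Theta(h(n))$.

The Markov property gives $h^\star\leq t+\mathbf P_\x(\tau>t)\,h^\star$, that is, $\mathbf P_\x(\tau\leq t)\leq t/h^\star$. Also $\mathbf P_\x(\tau>n^4)\leq h^\star/n^4=o(1)$. By~\eqref{eq:PQ}, for all $t\leq(1-3\epsilon)h^\star/2$,
$$
\tv{P^t(\x,\cdot)-P^{t+n^4}(\x,\cdot)}\geq1-t/h^\star-o(1)>3\epsilon,
$$
and Lemma~\ref{lem:three} applies.

(c) Combine Lemmas~\ref{lem:combs} and~\ref{lem:clocks}.
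\end{proof}

\subsection{Graphical Coordination games on tori}\label{sec:tori}
The ring is the torus of dimension one. In higher dimension the degree alone does not decide the answer. For $\theta=1/2$ the two-dimensional torus has the critical degree, and yet it is asymptotically metastable.
\begin{theorem}\label{thm:tori}
Fix a coordination game and $d\geq1$. For any $\beta=\omega(\log n)$, the tori $\Z_L^d$ are asymptotically metastable if and only if $2d\theta\notin\{3,4,5,\dots\}$. In that case the conclusion of Theorem~\ref{thm:degree}(a) holds with $n^7$ in place of $h(n)$. Otherwise the tori form a restless family.
\end{theorem}
We use two lemmas, which are proved in Appendix~\ref{app:tori}.
\begin{lemma}\label{lem:two}
If $2d\theta=2$, then $\ts(\Z_L^d)=\OO(n^7)$.
\end{lemma}
\begin{lemma}\label{lem:squares}
If $2d\theta\in\{3,4,5,\dots\}$, then the tori $\Z_L^d$ satisfy the hypothesis of Lemma~\ref{lem:clocks} with $\rho=16$.
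\end{lemma}
\begin{proof}[Proof (of Theorem~\ref{thm:tori})]
All degrees equal $2d$. If $2d\theta$ is not an integer, or equals $1$, then Lemma~\ref{lem:easy} bounds the settling time. If it equals $2$, Lemma~\ref{lem:two} does. In these cases we apply Lemma~\ref{lem:transfer}. In the other cases we apply Lemmas~\ref{lem:squares} and~\ref{lem:clocks}.
\end{proof}

\subsection{Lower rationality and unbounded degree}
One eigenfunction suffices for the last two results. Suppose that a stochastic matrix $K$ satisfies $K\varphi=(1-\eta)\varphi$, with $0<\eta\leq1$ and $\varphi(\x)=\max|\varphi|=1$. Comparing the means of $\varphi$, we get
\begin{equation}\label{eq:one}
\tv{K^t(\x,\cdot)-K^{t+\lceil3/\eta\rceil}(\x,\cdot)}\geq\frac{0.9-e^{-3}}2>0.4
\qquad\text{for all }t\leq\frac1{10\eta}.
\end{equation}

\begin{theorem}\label{thm:smallbeta}
Let $\beta=\OO(\log n)$. A class of graphs closed under edge deletion is asymptotically metastable if and only if its mixing times are bounded by a polynomial in $n$.
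\end{theorem}
\begin{proof}
If the mixing times are polynomial, take $\mu=\pi$. Conversely, let $p$ and $q$ correspond to $\epsilon=1/10$, with $p(n)\geq n$. Deleting an edge changes each $\pi(\x)$ and each off-diagonal entry of $P$ by a factor $e^{\OO(\beta)}$. By the variational formula for the spectral gap, it changes the relaxation time $\tr$ by at most a fixed polynomial factor $R(n)$. The edgeless graph has $\tr=n$.

Suppose that a graph in the class has $\tr>10p(n)$. Deleting its edges one at a time, we find a graph with $10p(n)<\tr\leq10p(n)R(n)$. For large $n$ we have $\lceil3\tr\rceil\leq q(n)$. Then~\eqref{eq:one}, with $K=P$ and $\eta=1/\tr$, contradicts Lemma~\ref{lem:three}. So $\tr\leq10p(n)$ for large $n$. The mixing time is at most $\lceil\tr\log(4/\min_\x\pi(\x))\rceil$ by~\cite[Theorem~12.3]{LPW}, and this is polynomial.
\end{proof}

\begin{theorem}\label{thm:alltrees}
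For every coordination game, the class of all trees is not asymptotically metastable at $\beta=\log^2n$.
\end{theorem}
For rational $\theta$ this follows from Theorem~\ref{thm:degree}(c). The irrational case is proved in Appendix~\ref{app:combs}.

\section{Conclusions and open problems}
We have classified the degree bounds and the dimensions for which the ring theorem of~\cite{AFPP} holds. In the regime $\beta=\omega(\log n)$ the obstruction comes from indifferent players, whose neutral moves can produce barriers on every polynomial time scale.

Some quantitative questions remain. We do not expect the exponent $7$ in Theorem~\ref{thm:tori} to be optimal. A factor polylogarithmic in $T$ separates Corollary~\ref{cor:universal} from our lower bounds. Finally, our starting profiles on the three-dimensional torus are specially designed. The simulations of~\cite{OKR} suggest that relaxation is also slow from a uniformly random profile, and we have not proved this.

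\appendix
\section{Proofs from Section~\ref{sec:degree}}\label{app:degree}
Unless stated otherwise, the chain in the appendices is $Q$. To prove $\ts=\OO(h)$ it suffices, by Markov's inequality, to bound two expected times by $\OO(h)$. One is the time to reach a recurrent profile. The other is the time to couple two copies started in the same recurrent class. We may bound these times for each connected component and add the results. Isolated players are coupled as soon as each has been selected, which takes $\OO(n^2)$ expected steps, so we ignore them.

\subsection{Settling without ties or with a low threshold}
\begin{proof}[Proof (of Lemma~\ref{lem:easy})]
(i) Every flip is improving. There are $\OO(n)$ of them, and each takes at most $n$ expected steps.

For (ii) and (iii), fix a component and let $M$ be the sum of its degrees. Let $V=\sum_{v\colon x_v=+1}d_v=\sum_v\kappa_v\in[0,M]$, where the sums are over the component. If $f_v$ is the probability that $v$ adopts $+1$ when selected, the expected increment of $V$ is
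$$
\frac1n\sum_v(d_vf_v-\kappa_v).
$$

(ii) If $\kappa_v=0$ then $f_v=0$. If $\kappa_v\geq1$ then $f_v=1$, except when $\kappa_v=1$ and $d_v=1/\theta\geq3$, where $f_v=1/2$. So every term of the sum is non-negative, and a term is at least $1/2$ when $0<\kappa_v<d_v$.

If no player has $0<\kappa_v<d_v$, then players joined by a walk of even length agree. The component is then constant or properly two-colored. In a proper two-coloring all players are unhappy and the potential of the component is zero. Such a profile is left in at most $n$ expected steps, and no profile of potential zero is entered from one of positive potential. At all other non-constant profiles $V$ has drift at least $1/(2n)$. By optional stopping the component becomes constant in at most $n+2nM$ expected steps. The sum over the components is $\OO(n^2)$.

(iii) Now $d_vf_v=\kappa_v$, so $Q$ is the voter model and $V$ is a martingale. Until the component is constant, $V$ changes with probability at least $1/n$ per step, so $V^2$ has drift at least $1/n$. The expected time is at most $nM^2$, and the sum over the components is $\OO(n^3)$.
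\end{proof}

\subsection{Settling on graphs of degree three}
We use a standard estimate. Consider the continuous-time walk on the $s\times s$ grid that crosses each incident edge at rate $1/2$. By the commute time identity and symmetry, its expected time from a corner to the opposite corner is $s^2R_s$. Here $R_s$ is the effective resistance between these corners, and $R_s=\Theta(\log s)$ for $s\geq2$; see~\cite[Chapters~9 and~10]{LPW}.

\begin{proof}[Proof (of Lemma~\ref{lem:cubic})]
Components that are cycles are covered by the previous proof, so assume there are none. The edges then split into \emph{threads}: paths whose inner vertices have degree $2$ and whose ends have degree $1$ or $3$. The two ends may coincide. We work in continuous time, with each player selected at rate $1$. Expected numbers of steps are $n$ times the expected times.

Call an edge a \emph{wall} if its endpoints disagree, and call an improving flip a \emph{reaction}. Each wall jumps across each of its endpoints of degree $2$ at rate $1/2$. There are three kinds of reaction:
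\begin{itemize}
\item a wall jumps onto another wall, and both disappear;
\item a wall disappears at a leaf;
\item at a vertex of degree $3$, either three walls disappear, or two disappear and a new wall is created on the third edge.
\end{itemize}
Each reaction lowers the number of walls, so there are at most $m$ reactions. They divide time into \emph{epochs}. During an epoch the walls stay on their threads and can be realized as independent random walks.

For an integer $s\geq1$, a thread is \emph{short} if it has at most $s$ edges, and \emph{long} otherwise. A profile is \emph{$s$-active} if at least one of the following holds:
\begin{enumerate}
\item[(A1)] three walls lie within $s$ consecutive edges of a thread;
\item[(A2)] a wall lies on a short thread that ends in a leaf;
\item[(A3)] two walls lie on short threads that coincide or share an end.
\end{enumerate}

\smallskip\noindent\emph{Claim 1. An epoch that starts at an $s$-active profile has expected length $\OO(s^2\log 2s)$.}

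Under (A1), let $g_1,g_2$ be the gaps between the three walls. While both are positive, jumps of the middle wall give $g_1g_2$ drift $-1$, and jumps of the outer walls give it non-positive drift. So a reaction occurs within expected time $s^2$. If two walls lie on the same short thread, a reaction occurs before one of them can pass the other and reach the far end. This takes expected time $\OO(s^2)$.

Under (A2), the wall reaches the edge at the leaf in expected time $\OO(s^2)$, unless the epoch ends earlier. Suppose finally that two walls lie on distinct short threads with a common end $u$. Using the same attempted jumps, their distances from $u$ are dominated by the coordinates of the walk on the $s\times s$ grid started at the far corner. So both are incident to $u$ within expected time $\OO(s^2\log2s)$, unless the epoch ends earlier. In these last two cases the leaf, or $u$, is now unhappy. With probability at least $1/2$ she is selected before these walls move. Otherwise we repeat the argument. This proves Claim~1.

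\smallskip\noindent\emph{Claim 2. At most $8m/s$ epochs start at a profile that is not $s$-active and end in a reaction.}

At the start of the first such epoch, mark every wall whose thread is long or shares an end with a long thread. Since (A1) fails, a long thread with $\ell$ edges carries at most $2\lceil\ell/s\rceil\leq4\ell/s$ walls. There are at most $m/s$ long threads, and each shares an end with at most four short threads. Since (A3) fails, each of those carries at most one wall. So at most $8m/s$ walls are marked. From now on, mark also every newly created wall.

Unmarked walls stay on their original short threads, which are pairwise vertex-disjoint. Hence no reaction removes two unmarked walls. A reaction that creates a wall therefore removes a marked one, and the number of marked walls never increases.

If an epoch starts at a profile where (A2) and (A3) fail, its final reaction removes a wall from a long thread. Every wall removed by that reaction lies on this thread or on one that shares an end with it, and so is marked. The number of marked walls thus strictly decreases. This proves Claim~2.

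\smallskip
Let $s^\star$ be the least power of two with $s^\star\geq m$. Assign to each epoch that starts at an $s^\star$-active profile the least power of two $s$ for which that profile is $s$-active. At most $m$ epochs get the value $1$. By Claim~2 applied to $s/2$, at most $16m/s$ epochs get the value $s\geq2$. By Claim~1, their expected total length is
$$
\sum_{s=1,2,4,\dots,s^\star}\OO\Bigl(\frac ms\cdot s^2\log2s\Bigr)=\OO(n^2\log n).
$$
So after $\OO(n^3\log n)$ expected steps the profile is not $s^\star$-active.

In such a profile each wall is alone on a thread with ends of degree $3$, and these threads are vertex-disjoint. The two ends are distinct, because a cycle carries an even number of walls. No further reaction is possible, and the recurrent class consists of all placements of the walls on their threads. Couple two copies by attempting the same jumps. On a thread with $\ell$ edges, the two copies of the wall have met by the time the one on the left reaches the right end. This takes at most $n\ell^2$ expected steps. The total is $\OO(n^3)$, and the upper bound follows.

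For the lower bound, take a vertex $u$ with one pendant leaf and two threads of $s=\lfloor(n-6)/2\rfloor$ edges, leading to vertices $w_1$ and $w_2$. Attach two leaves to each $w_i$, and subdivide one of these four edges if $n$ is odd. Let $w_1,w_2$ and the vertices just attached play $+1$, and let all others play $-1$. The former never flip. By the description of the recurrent classes, the only reachable one is the all-$(+1)$ profile. But $u$ cannot flip until both walls are incident to her at the same time. This takes $ns^2R_s=\Omega(n^3\log n)$ expected steps.
\end{proof}

\subsection{Clocks on trees}\label{app:combs}
\begin{proof}[Proof (of Lemma~\ref{lem:combs})]
Write $\theta=a/b$ in lowest terms, except that for $\theta=1/2$ we take $(a,b)=(2,4)$. With $D_c=D_c(\theta)$, in all cases
$$
b-a\geq2,\qquad b\leq D_c,\qquad 1<\theta D_c<D_c-1.
$$
An \emph{anchor} is a vertex with $D_c-1$ pendant leaves and one further neighbor. The anchor and its leaves play a common strategy, its \emph{sign}. By the last inequalities they are all content, whatever the further neighbor plays.

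A \emph{comb} of size $k$ is a path of $k$ vertices with one pendant vertex attached to each. To every vertex of the comb attach $a-1$ positive anchors, and enough negative anchors to bring its degree to $b$. This is possible because $3+(a-1)\leq b$. A comb player with $j$ comb neighbors at $+1$ strictly prefers $-1$ if $j=0$, is tied if $j=1$, and strictly prefers $+1$ if $j\geq2$.

Let $S$ be the set of comb players at $+1$, and suppose that $S$ is a non-empty subtree. Every comb vertex outside $S$ and adjacent to it is tied. If $|S|\geq2$, the leaves of $S$ are tied. If $|S|=1$, its only member is unhappy. All other players are content. Thus $S$ performs a symmetric walk on the non-empty subtrees, until it moves from a singleton to the absorbing state $\emptyset$. On functions vanishing at $\emptyset$, the operator $n(I-Q)$ is symmetric, with quadratic form
$$
\EE(g)=\frac12\sum_{\{S,S'\}}(g(S)-g(S'))^2+\sum_{|S|=1}g(S)^2.
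$$
The first sum is over pairs of non-empty subtrees that differ in one vertex. The number of non-empty subtrees is $M=k+\sum_{j=1}^k(k-j+1)2^j$, which lies in $[2^k,2^{k+2}]$.

Let $\lambda_k$ be the least eigenvalue, and let $\varphi$ be an eigenfunction with $\max|\varphi|=\varphi(S_k)=1$ for some subtree $S_k$. The test function $g=1$ gives $\lambda_k\leq2k/M$. One can go from $S_k$ to $\emptyset$ by removing at most $2k$ vertices one at a time through subtrees. So $\EE(\varphi)\geq1/(4k)$ by the Cauchy--Schwarz inequality, while $\sum_S\varphi(S)^2\leq M$. Hence $\varphi$ is a clock of rate
\begin{equation}\label{eq:comb}
2^{-k}/(16k)\leq\lambda_k\leq2k\,2^{-k}.
\end{equation}

A comb with its anchors has $\OO(k)$ vertices. For each $4\leq k\leq n^{1/4}$ take $\lfloor c_1n/k^3\rfloor$ copies, where the constant $c_1$ is so small that at most $n$ vertices are used. Join the copies in a row by edges between leaves of negative anchors, using each leaf at most once. Append a path of players at $-1$ to one more such leaf, so as to have exactly $n$ vertices. The players involved in these connections have only neighbors at $-1$, so they never flip. The result is a tree of maximum degree $D_c$. Let $\x$ put each comb of size $k$ in the state $S_k$, and let $\XX$ be the set of profiles reachable from $\x$.
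\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:alltrees} for irrational $\theta$)]
By Dirichlet's theorem there are integers $a$ and $1\leq b\leq n^{1/10}$ with $|\theta b-a|=\OO(n^{-1/10})$. Since $\theta$ is irrational, $b\to\infty$. Build one comb of size $k=\OO(\log n)$ as above, with these $a,b$ and with $b$ in place of $D_c$. Pad it to $n$ vertices with a path.

Let $K$ be the chain in which a comb player with exactly $a$ neighbors at $+1$ updates as in $P$, and all other updates are as in $Q$. It preserves the set of profiles described in the previous proof. On this set all the other updates have $|\kappa_v-\theta d_v|=\Omega(1)$, so the rows of $K$ and $P$ are within $e^{-\Omega(\beta)}=n^{-\omega(1)}$.

On non-empty subtrees, $K$ is reversible with respect to the weights $e^{\beta(\Delta+\delta)(a-\theta b)|S|}=1+o(1)$. Its transitions between subtrees have probability $(1+o(1))/(2n)$. So the least eigenvalue $\lambda$ of $n(I-K)$, on functions vanishing at $\emptyset$, satisfies~\eqref{eq:comb} up to constant factors. Given a polynomial $p$, choose $k=\Theta(\log n)$ such that $10p(n)\leq n/\lambda\leq n^{\OO(1)}$. Then~\eqref{eq:one} with $\eta=\lambda/n$ holds for $P$ up to an error $o(1)$. By Lemma~\ref{lem:three}, no $(1/10,n^{\omega(1)})$-metastable distribution is reached within $p(n)$ steps.
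\end{proof}

\section{Proofs from Section~\ref{sec:tori}}\label{app:tori}
We call the players \emph{cells}, and we call a cell \emph{plus} or \emph{minus} according to its strategy.

\subsection{Settling when two neighbors make a tie}
\begin{proof}[Proof (of Lemma~\ref{lem:two})]
Here $d\geq2$. A minus cell can flip if it has at least two plus neighbors, and a plus cell can flip if it has at most two. The flip is neutral if the number is exactly two.

Let $\x$ be a profile that is not absorbing. We construct a sequence of $\OO(n)$ allowed flips from $\x$ that contains an improving flip. The \emph{path of $\x$} is the sequence of profiles visited before the first improving flip, so it ends at a profile with an unhappy cell. In describing a flip we may assume that all earlier ones were neutral. If $\x$ has an unhappy cell, we simply flip it. Otherwise there are three phases.

\smallskip\noindent\emph{Preparation.}
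A \emph{corner} is a minus cell with plus neighbors in two perpendicular directions. Take a tied cell $v$. If its two plus neighbors lie in perpendicular directions, make $v$ minus, so that it is a corner. Otherwise they are $v\pm e$ for a unit vector $e$. If $v+e+e'$ is plus for some unit vector $e'\perp e$, make $v$ plus, so that $v+e'$ is a corner. If there is no such $e'$, make $v$ minus. Then $v+e$ has at most one plus neighbor, its flip is improving, and we are done.

\smallskip\noindent\emph{Sweep.}
Choose coordinates in the plane of the corner so that the corner is $z=(i,j)$, and its left neighbor $(i-1,j)$ and upper neighbor $(i,j+1)$ are plus. Flip $z$. As the flip is neutral, all other neighbors of $z$ are minus.

Let $r$ be maximal such that, in each of the columns $i-r+1,\dots,i$, row $j$ is plus and row $j-1$ is minus. Then $1\leq r\leq L-1$, because $(i,j-1)$ and $(i+1,j)$ are minus. If $(i-r,j-1)$ is plus, then $(i-r+1,j-1)$ is a corner whose left and upper neighbors are plus. In this case we repeat the sweep step at that corner. Each repetition adds a plus cell, so there are at most $n$ of them.

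\smallskip\noindent\emph{Finish.}
When the sweep stops, $(i-r,j-1)$ is minus, and so $(i-r,j)$ is minus by the maximality of $r$. The plus segment $R=\{(i-r+1,j),\dots,(i,j)\}$ thus has minus cells below it and at both ends.

Suppose that no cell of $R$ has a plus neighbor outside the plane. Flip the cells of $R$ from left to right. Each has at most two plus neighbors when it flips. The last has only one, so its flip is improving.

Otherwise there is a unit vector $f$ perpendicular to the plane such that $w+f$ is plus for some $w\in R$. Take the rightmost such $w$; it is not $z$. Make the following cells plus, in this order:
\begin{itemize}
\item the cells of $R+f$ strictly between $w+f$ and $z+f$, from left to right;
\item $(i-1,j+1)$, then $(i-1,j+1)+f$, then $(i,j+1)+f$.
\end{itemize}
Each has at least two plus neighbors at its turn. Now the minus cell $z+f$ has the three plus neighbors $z$, $(i-1,j)+f$ and $(i,j+1)+f$, so its flip is improving.

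\smallskip\noindent\emph{Congestion.}
Fix one path for each $\x$. We claim that every profile $\y$ lies on $\OO(n^3)$ paths. If $\y$ occurs before the first flip of the sweep, then $\x$ differs from $\y$ in at most one cell. Otherwise $\x$ can be recovered from $\y$ and the following data about the flips leading from $\x$ to $\y$:
\begin{itemize}
\item the directions used ($\OO(1)$ choices);
\item the number of sweep flips and the last corner flipped (at most $n^2$ choices);
\item the cells flipped in the finish, namely a segment in a known row and at most three cells in known positions ($\OO(L^2)=\OO(n)$ choices);
\item the cell flipped in the preparation, if any, relative to the first corner ($\OO(1)$ choices).
\end{itemize}
Indeed, the sweep can be run backwards. After undoing the flip of a corner other than the first, the previous corner is the right end of the maximal horizontal plus segment through the cell just above it. This proves the claim. We erase loops, so that a path uses each transition at most once.

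\smallskip
Let $U$ be the set of non-absorbing profiles with a given potential, and let $Q_U$ be the restriction of $Q$ to $U$. Neutral flips stay in $U$ and improving flips leave it. The matrix $Q_U$ is symmetric, and
$$
\langle g,(I-Q_U)g\rangle=\frac1{2n}\sum_{\{\y,\y'\}}(g(\y)-g(\y'))^2+\frac1n\sum_{\y\in U}u(\y)\,g(\y)^2 .
$$
Here the first sum is over neutral flips in $U$, and $u(\y)$ is the number of unhappy cells. Write $g(\x)$ as the value of $g$ at the end of the path of $\x$ plus $\OO(n)$ differences along the path. The Cauchy--Schwarz inequality and the congestion bound give
$$
\sum_{\x\in U}g(\x)^2\leq\OO(n)\cdot\OO(n^3)\cdot2n\,\langle g,(I-Q_U)g\rangle .
$$
Since $Q_U$ is symmetric with non-negative entries, its norm is its largest eigenvalue, which is therefore $1-\Omega(n^{-5})$. The chain stays in $U$ for $t$ steps with probability at most $2^{n/2}\|Q_U\|^t$. So an improving flip occurs within $\OO(n^6)$ expected steps. There are $\OO(n)$ improving flips, and hence the chain is absorbed within $\OO(n^7)$ expected steps.
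\end{proof}

\subsection{Clocks on tori}
\begin{proof}[Proof (of Lemma~\ref{lem:squares})]
Call \emph{rule $a$} the best-response dynamics in which a cell is tied when it has exactly $a$ plus neighbors. We must treat rule $a$ on $\Z_L^d$ for $3\leq a\leq d$. We first build clocks for rule $2$ in the plane, with some cells \emph{pinned} to plus. We then use the third dimension to enforce the pinning.

\smallskip\noindent\emph{A planar clock.}
Let $k\geq4$. Take a square of side $2k+4$ in a minus background, at distance at least four from any other such square. Label its rows and columns by $\pm1,\dots,\pm(k+2)$, with $-1$ and $1$ adjacent. In the \emph{base state} $o$, the cell $(i,j)$ is plus if and only if $ij>0$. Pin the three blocks
$$
\{k+1,k+2\}\times\{1,2\},\qquad\{1,2\}\times\{k+1,k+2\},\qquad\{k+1,k+2\}^2
$$
and their images under $(i,j)\mapsto(-i,-j)$. Since $k\geq4$, no unpinned cell has two pinned neighbors.

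The \emph{rim} consists of the cells with $ij>0$ and $\max\{|i|,|j|\}>k$. An unpinned rim cell has three neighbors in the rim, and a background cell has at least three in the background. So neither ever flips. The remaining cells form two $k\times k$ plus quadrants and two $(k+2)\times(k+2)$ minus quadrants.

A \emph{diagram} in a quadrant is a set of its cells that is closed under decreasing $|i|$ or $|j|$ within the quadrant, that is, a Young diagram rooted at the center. Let $A$ be the set of states obtained from $o$ by flipping a diagram in each plus quadrant. Define $B$ in the same way with the minus quadrants. Then $A\cap B=\{o\}$ and
$$
\frac{16^k}{(2k+1)^2}\leq|A|=\binom{2k}{k}^2\leq|B|=\binom{2k+4}{k+2}^2\leq16^{k+2}.
$$

Consider a state in $A$. In a plus quadrant, an unflipped cell agrees with its two outward neighbors, and a flipped cell agrees with its two inward neighbors. So no cell there is unhappy, and a cell is tied exactly when its flip yields another diagram. In a minus quadrant, only the cell at the center can have two plus neighbors, and it does so only in the state $o$. The same reasoning applies to $B$, with the signs exchanged. Thus the dynamics are a symmetric walk on $A\cup B$, and exactly two of its edges join $A\setminus\{o\}$ to $B$.

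The quadratic form of $n(I-Q)$ on $A\cup B$ is $\EE(g)=\frac12\sum_{\{\y,\y'\}}(g(\y)-g(\y'))^2$, summed over the edges of this walk. Let $\lambda_k$ be its least non-zero eigenvalue, and let $\varphi$ be an eigenfunction with $\max\varphi=\max|\varphi|=1$. The centered indicator of $A\setminus\{o\}$ has $\EE=1$ and squared norm at least $(|A|-1)/2$. On the other hand, $\varphi$ takes a negative value, and any two states are joined through $o$ by at most $4(k+2)^2$ flips. So $\EE(\varphi)\geq1/(8(k+2)^2)$. Hence
$$
\frac1{16(k+2)^2|B|}\leq\lambda_k\leq\frac2{|A|-1},
$$
which is the required estimate with $\rho=16$. We start the square in a state where $\varphi=1$.

For each $4\leq k\leq L^{1/4}$, reserve a band of $\lfloor L/k^2\rfloor$ rows of $\Z_L^2$. The bands fit because $\sum_{k\geq4}k^{-2}<1$. Pack the band with tiles of side $4k$, and put one square in the middle of each tile. This gives $\Omega(L^2/k^4)$ disjoint clocks of rate $\lambda_k$. Let $W\subseteq\Z_L^2$ be the set of all pinned cells.

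\smallskip\noindent\emph{Rule $3$ in dimension $3$.}
Label the horizontal layers of $\Z_L^3$ by $\lfloor L/5\rfloor$ repetitions of the pattern $(+,+,*,-,-)$, and label any remaining layers $-$. Make all cells of $W\times\Z_L$ plus. The other cells take the sign of their layer, except that each layer labeled $*$ carries the planar configuration above.

A cell of $W\times\Z_L$ has four plus neighbors in its own $2\times2$ pillar. Any other cell of a $+$ layer has at least five plus neighbors. Any other cell of a $-$ layer has at most one horizontal and one vertical plus neighbor. So none of these cells ever flips. An unpinned cell of a $*$ layer has exactly one vertical plus neighbor, and therefore follows rule $2$ within its layer. We obtain $\Omega(L^3/k^4)$ disjoint clocks of rate $\lambda_k$.

\smallskip\noindent\emph{Higher dimensions.}
Suppose that we have the construction for rule $a$ on $\Z_L^d$, with $3\leq a\leq d$. Label the layers of $\Z_L^{d+1}$ as above, now without pillars, and put a copy of the construction in each $*$ layer. A cell of any other layer disagrees with at most one neighbor, so under rule $a+1$ it never flips. Each $*$ layer then follows rule $a$. With the pattern $(-,-,*,-,-)$ the same holds under rule $a$. Either step multiplies the number of clocks by $\lfloor L/5\rfloor$. Starting from $(d,a)=(3,3)$, these two steps reach every pair with $3\leq a\leq d$. They give $\Omega(n/k^4)$ disjoint clocks of rate $\lambda_k$ for all $4\leq k\leq n^{1/(4d)}$.
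\end{proof}

\end{document}
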